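# Unstable homotopy invariance and the homology of Chevalley groups over R[t], in every rank

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Rings are commutative, and homology is integral unless coefficients are shown. Let $G$ be a simply connected Chevalley group scheme with irreducible root system $\Phi$ of rank $r\ge1$, and let $E(A)\le G(A)$ be the elementary subgroup. The main example is $G=SL_n$, $E=E_n$, $r=n-1$. We say that *homotopy invariance holds* for $(G,R)$ if $H_*(E(R))\to H_*(E(R[t]))$ is an isomorphism.

### Previously known results

* Knudson [K2, Theorem A] proved homotopy invariance for $G=SL_2$ and domains with *many units*. This means that for every $m$ there are $m$ elements all of whose nonempty subsums are units. He asked whether invariance holds for $E_n$, $n>2$, on smooth affine schemes over an infinite field.
* Homotopy invariance holds for every $G$ when $R$ is an infinite field (Knudson [K1] for $SL_n$, Wendt [W2, Theorem 1.1] in general).
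* Let $R$ be a domain that is not a field. Then $SL_2(R[t])$ has a free quotient of infinite rank (Krstić–McCool [KM]), and homotopy invariance fails in $H_2$ when $r=2$ (Wendt [W1]). Wendt [W2] expected failure in general. I know of no such theorem for $r\ge3$.
* Knudson [K2, Theorem B] proved that $H_q(E_2(\mathbb Z[t]))\to H_q(SL_2(\mathbb Z[t]))$ is nonzero, and that the target is not finitely generated for $q\ge1$. He conjectured that his classes $t^{l_1}\wedge\dots\wedge t^{l_q}$ have infinite order there.
* The group $SL_n(\mathbb Z[t])$ is not of type $FP_{n-1}$ (Bux–Mohammadi–Wortman [BMW]). Cesa and Kelly [CK] claimed that $H^2(SL_3(\mathbb Z[t]);\mathbb Q)$ is infinite-dimensional. Goroff [Go] pointed out a gap and proved this for a subgroup of finite index.

### New results

Consider the following condition on a ring $R$.

> **(U)** For every field $\Omega$, every $m\ge1$ and all ring homomorphisms $\tau_1,\dots,\tau_m:R\to\Omega$, not necessarily distinct, some $u\in R^\times$ has $\tau_1(u)\cdots\tau_m(u)\ne1$.

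Our first theorem replaces Knudson's Theorem A by a complete classification.

**Theorem 1.** *Let $R$ be a domain.*

1. *For $G=SL_2$, homotopy invariance holds if and only if $R$ satisfies (U).*
2. *For $r\ge2$, homotopy invariance holds if and only if $R$ is an infinite field.*

Condition (U) is strictly weaker than having many units. It can hold even when no sum of two units is a unit (Proposition 6.1). The main step for part 2 is the following.

**Theorem 2.** *Let $R$ be any ring of positive Krull dimension. Let $\Gamma=G(R[t])$, or let $r\ge2$ and $\Gamma=E(R[t])$. Then $H_r(\Gamma)$ has a free abelian direct summand of infinite rank that is killed by evaluation at $t=0$.*

So Knudson's question has a negative answer for every $n\ge3$ and every affine scheme of positive dimension. Theorem 2 also implies the theorem of [BMW].

The last two theorems strengthen Knudson's Theorem B.

**Theorem 3.** *Let $R$ be a domain of characteristic $0$ with an element $\pi\neq0$ such that $R^\times\cap(1+\pi R)=\{1\}$. Then there is a homomorphism from the additive group $tR[t]$ to $G(R[t])$ that induces injections*
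$$\textstyle\bigwedge^q_{\mathbb Q}(tR[t]\otimes\mathbb Q)\hookrightarrow H_q(G(R[t]);\mathbb Q)\qquad\text{for all } q\ge r .$$

This applies to $R=\mathbb Z$ with $\pi=3$, and to $R=k[x]$ with $\pi=x$ when $k$ is a field of characteristic $0$. In particular, **$H_q(SL_n(\mathbb Z[t]);\mathbb Q)$ is infinite-dimensional for all $n\ge2$ and all $q\ge n-1$.**

**Theorem 4.** *The group $E_2(\mathbb Z[t])$ is a retract of $SL_2(\mathbb Z[t])$. Hence the map in Knudson's Theorem B is split injective, and his conjecture holds.*

We make no new claim about homology in degrees below $r$.

## 2. Notation

Fix a split maximal torus and a Borel subgroup $T\subset B=TU$, with simple roots $\alpha_1,\dots,\alpha_r$. Let $W$ be the Weyl group, with representatives $\dot w\in G(\mathbb Z)$. Fix a closed embedding $G\subset SL_d$ over $\mathbb Z$ with $T$ diagonal. The root elements $x_\alpha(s)=1+se_\alpha+\cdots$ are polynomials in $s$ of degree less than $d$.

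The Lie algebra $\mathfrak g$ is a direct summand of $M_d(\mathbb Z)$. Since $G$ is simply connected, each $[e_\alpha,e_{-\alpha}]$ belongs to a $\mathbb Z$-basis of $\operatorname{Lie}T$, and the $e_\alpha$ generate $\mathfrak g$.

For a matrix $\gamma=\gamma(t)$ that is defined and invertible at $t=0$, write
$$\gamma^\circ=\gamma\,\gamma(0)^{-1}=1+\ell(\gamma)\,t+\cdots .$$
If $\gamma\in G(A[t])$, then $\ell(\gamma)\in\mathfrak g\otimes A$. The product rule gives
$$\ell(\gamma\eta)=\ell(\gamma)+\gamma(0)\,\ell(\eta)\,\gamma(0)^{-1}.\tag{1}$$

## 3. A homomorphism that detects classes in degree r

Let $F$ be a field. Let $C_*$ be the augmented chain complex of the Tits building of $G(F)$, indexed so that $C_0=\mathbb Z$ and $C_r=\mathbb Z[G(F)/B(F)]$. By the Solomon–Tits theorem, its only homology is the Steinberg module $\mathrm{St}(F)\subset C_r$. This module has basis $\{u\Sigma:u\in U(F)\}$, where
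$$\Sigma=\sum_{w\in W}\operatorname{sgn}(w)\,\dot wB(F).$$
The only chamber of $u\Sigma$ opposite to $B$ is $u\dot w_0B$, where $w_0$ is the longest element. So every nonzero element of $\mathrm{St}(F)$ involves a chamber opposite to $B$.

For a homomorphism $\Lambda\to G(F)$, the inclusion $C_0\subset C_*$ gives a natural map to the coinvariants,
$$\mathrm{eu}:H_r(\Lambda)\longrightarrow H_r(\Lambda;C_*)\cong\mathrm{St}(F)_\Lambda .$$
Up to sign, it is computed by any chain map, lifting the identity of $\mathbb Z$, from a free $\mathbb Z\Lambda$-resolution to the resolution $\mathrm{St}(F)\to C_r\to\dots\to C_1$.

The same definitions apply to products of Chevalley groups. The complex $C_*$ of a product is the tensor product of those of the factors. Hence $\mathrm{eu}(z\times z')=\pm\,\mathrm{eu}(z)\otimes\mathrm{eu}(z')$.

The next lemma is in the spirit of Quillen's description of the Steinberg module by semistable bundles [Gr]. We give a direct proof.

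**Lemma 3.1.** *For every field $K$ there is a $G(K[t])$-equivariant homomorphism*
$$\Theta:\mathrm{St}(K(t))\to\mathbb Z[G(K[t])/B(K)]\quad\text{with}\quad\Theta(\Sigma)=\sum_w\operatorname{sgn}(w)\,\dot wB(K).$$

*Proof.* Let $F=K(t)$, and let $\mathcal O\subset F$ be the valuation ring at infinity. Flag varieties are proper, so their $F$-points are $\mathcal O$-points and can be reduced to $K$-points. This gives a type-preserving simplicial map of Tits buildings, and hence a map $\rho:\mathrm{St}(F)\to\mathrm{St}(K)$. It is equivariant for $G(\mathcal O)\to G(K)$.

*Claim: if $\rho(g\Sigma)\ne0$, then $g\in G(\mathcal O)T(F)$.* Since $G(F)=G(\mathcal O)U(F)T(F)$ and $T(F)$ fixes $\Sigma$, we may assume $g=u\in U(F)$. Some chamber of $u\Sigma$ reduces to a chamber opposite to $B$. Reduction does not increase gallery distance, so the former chamber is $u\dot w_0B$. The big cell $U\dot w_0B/B\cong U$ is open and $\mathcal O$ is local. Therefore $u\in U(\mathcal O)$, which proves the claim.

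Now define
$$\Theta(s)=\sum_{\delta\in G(K[t])/G(K)}\delta\cdot\rho(\delta^{-1}s).$$
Each term depends only on the coset of $\delta$. We must check that the sum is finite, and it suffices to take $s=g\Sigma$.

If the term of $\delta$ is nonzero, the claim gives
$$\delta^{-1}g\in G(\mathcal O)\operatorname{diag}(t^{m_1},\dots,t^{m_d}),\qquad \textstyle\sum m_i=0.$$
Let $f\in K[t]$ be a common denominator of the entries of $g$. The $i$-th column of $f\delta^{-1}g$ is a nonzero polynomial vector in $ft^{m_i}\mathcal O^d$, so $m_i\ge-\deg f$. This leaves finitely many tuples $(m_i)$. Each tuple determines the coset of $\delta$, because $G(K[t])\cap G(\mathcal O)=G(K)$. So the sum is finite.

For $g=1$ we can take $f=1$. Then all $m_i$ vanish and $\delta\in G(K)$, which gives the formula for $\Theta(\Sigma)$. Equivariance is clear from the definition. ∎

For a domain $R$ with fraction field $K$, composing $\mathrm{eu}$ with $\Theta$ gives a homomorphism to a free abelian group:
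$$\kappa:H_r(G(R[t]))\longrightarrow\mathbb Z\big[G(R[t])\backslash G(K[t])/B(K)\big].$$

## 4. Abelian cycles

We now build free abelian groups on which $\mathrm{eu}$ can be computed exactly. The use of unit groups of degree $n$ extensions of a polynomial ring follows [BMW]. Formula (2) below is the analogue of Shintani's cone decomposition.

Put $A=\mathbb Z[y^{\pm1}][t]$. Call an element of $\mathbb Z[y^{\pm1}]$ *special* if it has the form $\pm y^p$, or $y^p-y^q$ with $p\ne q$.

**Proposition 4.1.** *For every $k\ge2$ there are a homomorphism $\phi:\mathbb Z^r\to G(A)$ and elements $\gamma_0,\dots,\gamma_s\in G(A)$ with the following properties.*

(a) *$\phi(\lambda)\equiv1 \pmod{t^k}$ for all $\lambda$.*

(b) *$\gamma_0\in G(\mathbb Z[y])$. For each $j\ge1$, the coefficient of some $e_\alpha$ in $\ell(\gamma_j)$ is special.*

(c) *For every homomorphism from $A$ to a field $F$ that does not kill $1-t$, the fundamental class $[\mathbb Z^r]\in H_r(\mathbb Z^r)$ satisfies $\mathrm{eu}[\mathbb Z^r]=\sum_{j=0}^s\pm\gamma_j\Sigma$.*

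### Proof for $G=SL_n$

**The algebra.** For $1\le i\le n$ put $\epsilon_i=y^{2i-n-1}$. These elements are distinct and have product $1$. Set
$$u_i=x+(\epsilon_i-1)t^k,\qquad S=A[x]/(u_1\cdots u_n-1).$$
We write matrices in the basis $1,x,\dots,x^{n-1}$ of $S$, with rows and columns indexed by $0,\dots,n-1$.

Each $u_i$ is a unit of $S$. The defining polynomial takes the value $-1$ at the root of $u_i$, so multiplication by $u_i$ has determinant $(-1)^{n+1}$. Let $\Lambda=\{\lambda\in\mathbb Z^n:\sum\lambda_i=0\}\cong\mathbb Z^{n-1}$. For $\lambda\in\Lambda$, the unit $u^\lambda=\prod u_i^{\lambda_i}$ has determinant $1$ and is congruent to $1$ modulo $t^kS$.

**The module.** For a permutation $\sigma$ of $\{1,\dots,n\}$ and $0\le i\le n-1$, put
$$b_i^\sigma=u_{\sigma(1)}\cdots u_{\sigma(i)},\qquad c_i^\sigma=\epsilon_{\sigma(i+2)}\cdots\epsilon_{\sigma(n)},\qquad v^\sigma=\sum_{i=0}^{n-1}c_i^\sigma b_i^\sigma .$$
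Empty products are $1$. Since $b_i^\sigma$ is monic of degree $i$ in $x$, the $b_i^\sigma$ form a basis of $S$ of determinant $1$.

At $t=1$ we have $u_i-\epsilon_i=x-1$. A telescoping sum then gives the polynomial identity
$$(x-1)\,v^\sigma|_{t=1}=(u_1\cdots u_n)|_{t=1}-1 .$$
So $v^\sigma$ is independent of $\sigma$ modulo $(1-t)S$, and $(x-1)v^\sigma\in(1-t)S$. It follows that
$$M=S+A\,\frac{v^\sigma}{1-t}\ \subset\ S[(1-t)^{-1}]$$
is an $S$-module that does not depend on $\sigma$.

Let $\beta^{\sigma,j}$ be the matrix with columns $b_0^\sigma,\dots,b_{n-1}^\sigma$, except that column $j$ is replaced by $v^\sigma/(c_j^\sigma(1-t))$. Since $c_j^\sigma$ is a unit, these columns form an $A$-basis of $M$. The determinant is $(1-t)^{-1}$.

Put $\beta_*=\beta^{\mathrm{id},n-1}$ and $P=\beta_*^\circ$. The columns of $P$ also form a basis of $M$. Define
$$\phi(\lambda)=P^{-1}u^\lambda P,\qquad\gamma^{\sigma,j}=P^{-1}\beta^{\sigma,j}.$$
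All these matrices lie in $SL_n(A)$. The $\gamma^{\sigma,j}$ are our elements $\gamma_0,\dots,\gamma_s$, with $\gamma_0=\gamma^{\mathrm{id},n-1}=\beta_*(0)$.

**Property (a)** holds because $(u^\lambda-1)M\subset t^kM$.

**Property (b).** The matrix $\gamma_0$ is the identity with its last column replaced by $(c_i^{\mathrm{id}})_i$. Since $c_i^{\mathrm{id}}=y^{(i+1)(n-i-1)}$, it lies in $SL_n(\mathbb Z[y])$.

Let $\omega$ be the column $(c_i^\sigma/c_j^\sigma)_i$. Modulo $t^2$, the matrix $\beta^{\sigma,j}$ is the identity with column $j$ replaced by $(1+t)\omega$. Since $\omega_j=1$, the matrix $\ell(\beta^{\sigma,j})$ has column $j$ equal to $\omega$ and all other columns zero. By (1),
$$\ell(\gamma^{\sigma,j})=\ell(\beta^{\sigma,j})-\ell(\beta_*).$$

If $j\ne n-1$, the off-diagonal entries in column $j$ are powers of $y$. If $j=n-1$, the off-diagonal entries in the last column are $c_i^\sigma-c_i^{\mathrm{id}}$. The ratios $c_i^\sigma/c_{i+1}^\sigma=\epsilon_{\sigma(i+2)}$ determine $\sigma$. So for $\sigma\ne\mathrm{id}$ one of these entries is nonzero, and hence special.

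**Property (c).** Identify $S\otimes_AF=M\otimes_AF$ with $F^n$ using $P$. A basis $v_0,\dots,v_{n-1}$ of $F^n$ has an apartment class $[v_0,\dots,v_{n-1}]\in\mathrm{St}(F)$. This is the image of the barycentrically subdivided boundary of a simplex, under the map sending each proper face to the span of its vectors. The class is unchanged by rescaling the vectors. For the columns of $\gamma\in SL_n(F)$ it is $\pm\gamma\Sigma$.

Triangulate $\mathbb R^n/\mathbb R(1,\dots,1)$ by alcoves. The vertex set is $\mathbb Z^n/\mathbb Z(1,\dots,1)$, and $\Lambda$ acts freely by translations. The top simplices modulo $\Lambda$ are represented, once each, by
$$\big(0,\ \mathbf e_{\sigma(1)},\ \mathbf e_{\sigma(1)}+\mathbf e_{\sigma(2)},\ \dots,\ \mathbf e_{\sigma(1)}+\dots+\mathbf e_{\sigma(n-1)}\big),$$
where $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis of $\mathbb Z^n$.

Label each vertex $\lambda$ by the vector $u^\lambda$. This is well defined because $\prod u_i=1$. The labels of each top simplex form a basis. Taking spans therefore maps the barycentric subdivision of the $(n-2)$-skeleton equivariantly to the Tits building. Sending each top simplex to its apartment class completes this to a map of resolutions. Hence
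$$\mathrm{eu}[\Lambda]=\sum_\sigma\pm[b_0^\sigma,\dots,b_{n-1}^\sigma].\tag{2}$$

The $n+1$ vectors $v^\sigma,b_0^\sigma,\dots,b_{n-1}^\sigma$ are in general position. Apply $\partial\partial=0$ to an $n$-simplex labelled by them. This gives the standard relation
$$[b_0^\sigma,\dots,b_{n-1}^\sigma]=\sum_j\pm[b_0^\sigma,\dots,b_{j-1}^\sigma,v^\sigma,b_{j+1}^\sigma,\dots,b_{n-1}^\sigma]=\sum_j\pm\gamma^{\sigma,j}\Sigma .$$
Together with (2), this proves (c).

### Proof for general $G$

The root system $\Phi$ has a closed subsystem $\Psi$ of rank $r$ whose components all have type A. Indeed, in a component of any other type, some simple root has coefficient greater than $1$ in the highest root. The Borel–de Siebenthal construction then gives a proper closed subsystem of the same rank, and we repeat.

Take $\Psi^+=\Psi\cap\Phi^+$. The subsystem gives a homomorphism of $\mathbb Z$-group schemes
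$$\iota:H=\prod_i SL_{n_i}\to G,\qquad\sum_i(n_i-1)=r,$$
with $\iota(x_\alpha(s))=x_\alpha(\pm s)$ for $\alpha\in\Psi$.

For $H$, take the product of the homomorphisms $\phi$ constructed above. Take all tuples of the elements $\gamma_j$, and let $\gamma_0$ be the tuple of the $\gamma_0$'s. Properties (a) and (b) hold for $H$ and are preserved by $\iota$. Property (c) holds for $H$ because $\mathrm{eu}$ is multiplicative.

It remains to transfer (c) to $G$. The Coxeter complex of $\Phi$ subdivides that of $\Psi$. Let $\varsigma$ be a face of the fundamental chamber of $\Psi$. Its stabilizer in $H(F)$ is generated by the torus and by the root groups of the roots that are nonnegative on $\varsigma$. So this stabilizer fixes every simplex of the $\Phi$-subdivision of $\varsigma$.

Subdivision therefore extends to an $H(F)$-equivariant chain map $C_*^H\to C_*^G$. This map is the identity on $C_0$, so it commutes with $\mathrm{eu}$. It sends $\Sigma_H$ to $\pm\Sigma_G$, which proves (c). ∎

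## 5. Proof of Theorem 2

We rescale $t$ and then conjugate. The conjugation is chosen so that the abelian group stays integral while one term of $\kappa$ becomes inequivalent to all the others.

### Step 1: universal classes

Write $\Phi=\{\mu_0,\dots,\mu_{m-1}\}$, and apply Proposition 4.1 with $k=4dm+1$. Let $D$ bound the $t$-degrees of the $\gamma_j$. Choose $N\ge1$ so large that $a=y^N$ has the following properties.

(i) $\gamma_j^\circ(at)\in G(\mathbb Z[y,t])$ for all $j$.

(ii) $\phi(\lambda)(at)\in1+a^{k-1}M_d(\mathbb Z[y,t])$ for all $\lambda$.

(iii) $N$ exceeds every exponent of $y$ in the special coefficients given by (b).

Condition (ii) can be arranged by (a), since it suffices to check it on generators and their inverses.

For each integer $L\ge m(D+1)$ put $L_i=L+i(D+1)$, and define
$$g_L=\prod_{i=0}^{m-1}x_{\mu_i}(a^{-2}t^{L_i}),\qquad\psi_L(\lambda)=g_L\,\phi(\lambda)(at)\,g_L^{-1}.$$
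The entries of $g_L^{\pm1}$ lie in $a^{-2dm}\mathbb Z[y,t]$. By (ii), $\psi_L$ is a homomorphism $\mathbb Z^r\to G(\mathbb Z[y,t])$. It becomes trivial at $t=0$.

If $r\ge2$, then $G(\mathbb Z[y,t])=E(\mathbb Z[y,t])$. This is due to Suslin for $SL_n$ and to Stavrova in general [St, Corollary 1.2].

Choose primes $\mathfrak p\subsetneq\mathfrak q$ of $R$ and an element $\pi\in\mathfrak q\setminus\mathfrak p$. Substituting $y=\pi$ gives classes
$$z_L=(\psi_L)_*[\mathbb Z^r]\in H_r(\Gamma),$$
all killed by evaluation at $t=0$. We will show that they form a basis of a free direct summand. It suffices to show this for their images in $H_r(G((R/\mathfrak p)[t]))$.

So from now on $R$ is a domain with fraction field $K$, the element $y=\pi$ is a nonzero nonunit, and $a=\pi^N$. Apply (c) to the homomorphism $A\to K(t)$ given by $y\mapsto\pi$, $t\mapsto at$. Lemma 3.1 then gives
$$\kappa(z_L)=\sum_{j=0}^s\sum_{w\in W}\pm\big[g_L\,\gamma_j(at)\,\dot w\big],\tag{3}$$
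where the brackets denote double cosets.

### Step 2: different values of L give disjoint supports

For $\gamma\in G(K[t])$, let $\nu(\gamma)$ be the least $i$ such that the coefficient of $t^i$ in $\gamma^\circ$ is not in $M_d(R)$. Put $\nu(\gamma)=\infty$ if there is no such $i$.

For $\eta\in G(R[t])$ and $b\in B(K)$ we have $(\eta\gamma b)^\circ=\eta\,\gamma^\circ\eta(0)^{-1}$. So $\nu$ is constant on double cosets. For the terms of (3),
$$(g_L\gamma_j(at)\dot w)^\circ=g_L\gamma_j^\circ(at)\equiv\gamma_j^\circ(at)+a^{-2}t^Le_{\mu_0}\pmod{t^{L+1}}.$$
By (i), every term of (3) has $\nu=L$.

### Step 3: the term with j = 0 and w = 1 does not cancel

Suppose that $\eta\,g_L\gamma_0\,b=g_L\gamma_j(at)\dot w$ with $\eta\in G(R[t])$ and $b\in B(K)$. We show that $j=0$ and $w=1$. Put
$$h=g_L^{-1}\eta\,g_L=\gamma_j(at)\,\dot w\,b^{-1}\gamma_0^{-1}.$$
Then $h(0)=\eta(0)\in G(R)$ and $h=\gamma_j^\circ(at)h(0)$. So $h$ lies in $G(R[t])$ and has degree at most $D$. We have
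$$\eta=g_Lhg_L^{-1}\equiv h+a^{-2}\sum_{i=0}^{m-1}t^{L_i}(e_{\mu_i}h-he_{\mu_i})\pmod{t^{2L}}.$$
The $m+1$ summands on the right occupy disjoint ranges of degrees, all below $2L$. Since $\eta$ has entries in $R[t]$, it follows that
$$h\text{ commutes with every }e_\alpha\text{ modulo }a^2.\tag{4}$$

The same then holds for $h(0)$, and hence for $\gamma_j^\circ(at)=h\,h(0)^{-1}$. The coefficient of $t$ in this last matrix is $a\,\ell(\gamma_j)$. Therefore
$$[e_{-\alpha},\ell(\gamma_j)]\in aM_d(R)\cap(\mathfrak g\otimes K)=a(\mathfrak g\otimes R)\qquad\text{for all }\alpha .$$
Taking the component in $\operatorname{Lie}T$ shows that the coefficient of each $e_\alpha$ in $\ell(\gamma_j)$ lies in $\pi^NR$.

If $j\ge1$, then by (b) and (iii) one such coefficient lies in $\pm\pi^p(1+\pi R)$ with $p<N$. This would make $\pi$ a unit. Hence $j=0$.

Now $h$ is constant, and $\dot wb^{-1}=\gamma_0^{-1}h\gamma_0\in G(R)$. So $b\in B(R)$. The $e_\alpha$ generate $\mathfrak g$, so (4) shows that $h$ acts trivially on $\mathfrak g\otimes R/\pi R$. Its conjugate $\dot wb^{-1}$ then acts trivially as well. Thus $\dot w$ preserves $\operatorname{Lie}B\otimes R/\pi R$, which forces $w=1$.

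By Steps 2 and 3, the coefficient of $[g_L\gamma_0]$ in $\kappa(z_{L'})$ is $\pm1$ if $L'=L$, and is $0$ otherwise. These coefficients give a left inverse to the map $\bigoplus_L\mathbb Z\to H_r(G(R[t]))$ defined by the $z_L$. This proves Theorem 2. ∎

## 6. Proof of Theorem 1

### Rank at least two

If $R$ is an infinite field, then $E=G$ on both $R$ and $R[t]$, and homotopy invariance is [W2, Theorem 1.1]. If $R$ is not a field, invariance fails by Theorem 2.

Let $R$ be a finite field. The cyclic group $Z=\langle x_\alpha(t)\rangle$ embeds in the finite group $G(R[t]/t^2)$. Swan [Sw] proved that restriction in integral cohomology from a finite group to a nontrivial subgroup is nonzero in infinitely many degrees. So some class of positive degree on $E(R[t])$ restricts nontrivially to $Z$. Evaluation at $t=0$ kills $Z$, so this class is not pulled back from $E(R)$. Hence invariance fails.

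### Rank one

For every domain $R$ we have $E_2(R[t])=E_2(R)*_{B(R)}B(R[t])$ [K2, §1]. By the Mayer–Vietoris sequence, homotopy invariance holds if and only if $B(R)\to B(R[t])$ is a homology isomorphism. For $V=R$ or $R[t]$ we have $B(V)=V\rtimes R^\times$, where $u$ acts as multiplication by $u^2$.

**Suppose (U) fails** for $\tau_1,\dots,\tau_m$. Define
$$\xi_i(f,u)=\tau_i(\text{coefficient of }t^i\text{ in }f).$$
This is a $1$-cocycle on $B(R[t])$ with values in $\Omega$, on which $(f,u)$ acts by $\tau_i(u)^2$. The product of these characters is trivial. So $\xi_1\cup\dots\cup\xi_m$ is a class in $H^m(B(R[t]);\Omega)$ with trivial coefficients.

This class restricts to zero on $B(R)$. It takes the value $\pm1$ on $t\wedge t^2\wedge\dots\wedge t^m\in H_m(R[t])$, so it is nonzero. Hence invariance fails.

**Suppose (U) holds.** We adapt the "centre kills" argument of Nesterenko and Suslin [NS]. Hutchinson [H, §3] uses conditions like (U) in a similar way for local rings.

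By the Hochschild–Serre spectral sequence, it suffices to show that $H_*(R^\times;H_j(V;\Bbbk))=0$ for all $j>0$ and all prime fields $\Bbbk$. Then both groups $B(V)$ have the homology of $R^\times$.

Put $V_\Bbbk=V\otimes\Bbbk$ and $R_\Bbbk=R\otimes\Bbbk$, and let $\mathrm D^b$ denote the $b$-th divided power. The following descriptions are natural (see [Br, V.6]).

* If $\operatorname{char}R=0$, then $H_j(V;\Bbbk)=\bigwedge^jV_\Bbbk$.
* If $\operatorname{char}R=p>0$ and $\Bbbk\ne\mathbb F_p$, then $H_j(V;\Bbbk)=0$.
* If $\operatorname{char}R=p$ is odd, then $H_j(V;\mathbb F_p)=\bigoplus_{a+2b=j}\bigwedge^aV\otimes\mathrm D^bV$.
* If $\operatorname{char}R=2$, then $H_j(V;\mathbb F_2)=\mathrm D^jV$. This is dual to the polynomial cohomology of finite elementary abelian $2$-groups.

Realize exterior powers by antisymmetrization, and divided powers as symmetric tensors. Each summand $M$ above then becomes a subspace of $V_\Bbbk^{\otimes m}$ for some $m\ge1$. It is a module over the ring of symmetric tensors $\mathcal R=(R_\Bbbk^{\otimes m})^{\mathfrak S_m}$, and $u\in R^\times$ acts on it as $(u^2)^{\otimes m}\in\mathcal R$.

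Since $R^\times$ is abelian, the $\mathcal R$-module $H_*(R^\times;M)$ is killed by all the elements $(u^2)^{\otimes m}-1$. Suppose these elements generate a proper ideal of $\mathcal R$. The ring $R_\Bbbk^{\otimes m}$ is integral over $\mathcal R$, so by lying over they all lie in one prime of $R_\Bbbk^{\otimes m}$. This gives homomorphisms $\tau_1,\dots,\tau_m$ from $R$ to a field with $\prod\tau_i(u)^2=1$ for all units $u$. Listing each $\tau_i$ twice contradicts (U).

So these elements generate the unit ideal, and $H_*(R^\times;M)=0$. This proves Theorem 1. ∎

**Proposition 6.1.** *Every ring with many units satisfies (U). There is a domain satisfying (U) in which no sum of two units is a unit.*

*Proof.* Suppose that for each $m\ge1$ there are $x_1,\dots,x_{2m+1}\in R$ such that $x_I=\sum_{i\in I}x_i$ is a unit whenever $|I|>m$. Rings with many units have this property. We show that it implies (U).

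If $\tau_1,\dots,\tau_m$ violate (U), consider the function $I\mapsto\prod_l\tau_l(x_I)-1$. It is given by a multilinear polynomial of degree at most $m$ in the indicator variables of the complement of $I$. It vanishes whenever that complement has at most $m$ elements. By induction on the degree, all its coefficients vanish. But its value at $I=\emptyset$ is $-1$, a contradiction.

Now take the universal example. Start with the polynomial ring over $\mathbb Z$ on disjoint blocks of $2m+1$ variables, one block for each $m\geq 1$. Invert every form $x_I$ for which $I$ is a majority of a block. The units of this domain are, up to sign, the products of integer powers of these forms.

Suppose that $f_1+f_2=f_3$ with all $f_i$ units. After scaling, the $f_i$ are pairwise coprime homogeneous polynomials. They have the same degree, and this degree is positive because $\pm1\pm1\ne\pm1$.

Choose forms $x_{I_1}\mid f_1$ and $x_{I_2}\mid f_2$. Over $\mathbb Q$, the prime ideal $(x_{I_1},x_{I_2})$ contains $f_3$, and so it contains a form $x_{I_3}\mid f_3$. Three distinct nonzero $0$–$1$ vectors are linearly dependent only if one is the sum of the other two. So one of the $I_j$ is the disjoint union of the other two. This is impossible, since any two majorities of one block meet. ∎

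## 7. Proof of Theorem 3

Products of simple root coordinates at a cusp appear in the rank two arguments of [CK] and [Go], which follow Wortman [Wo]. Goroff passes to a subgroup of finite index to remove the diagonal matrices. We remove them by changing the cusp instead.

### A cusp on which the torus acts trivially

Let $K$ be the fraction field of $R$. Put
$$g=\prod_{i=1}^rx_{-\alpha_i}(t/\pi),\qquad\Gamma=g^{-1}G(R[t])g,\qquad\Gamma_B=\Gamma\cap B(K[t]).$$
Let $b\in\Gamma_B$. Its torus component is constant, and $b(0)\in B(R)$ because $g(0)=1$. So $\alpha_i(b)\in R^\times$. By (1),
$$\ell(gbg^{-1})=\ell(g)+\ell(b)-b(0)\ell(g)b(0)^{-1}\in\mathfrak g\otimes R,\qquad\ell(g)=\pi^{-1}\sum_ie_{-\alpha_i}.$$
The coefficient of $e_{-\alpha_i}$ in $\ell(gbg^{-1})$ is $(1-\alpha_i(b)^{-1})/\pi$. The hypothesis on $\pi$ now gives $\alpha_i(b)=1$ for all $i$.

Thus the torus component of $b$ is central. Let $p_i:U(K[t])\to K[t]/K$ be the $\alpha_i$-coordinate modulo constants. Applying it to unipotent components gives homomorphisms $p_i:\Gamma_B\to K[t]/K$.

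### Extending cohomology classes from the cusp

Let $X$ be the Bruhat–Tits building of $G(K((t^{-1})))$. It is contractible. Let $Q=\{v:\alpha_i(v)\ge0\text{ for all }i\}$ be the standard sector. We use Soulé's theorem ([So]; see also [W2, §3]):

* Every point of $X$ is $G(K[t])$-equivalent to a unique point of $Q$.
* The stabilizer of $v\in Q$ in $G(K[t])$ is $L_vU_v$. Here $L_v$ is generated by $T(K)$ and the groups $x_\alpha(K)$ with $\alpha(v)=0$. The group $U_v$ is generated by the $x_\alpha(f)$ with $\alpha(v)>0$ and $\deg f\le\alpha(v)$.

**Lemma 7.1.** *Let $q\ge r$ and $\xi_1,\dots,\xi_q\in\operatorname{Hom}(K[t]/K,\mathbb Q)$. Let $c\in H^q(\Gamma_B;\mathbb Q)$ be the cup product of the classes $\xi_j\circ p_{\min(j,r)}$. Then some $\tilde c\in H^q(\Gamma;\mathbb Q)$ agrees with $c$ on every finitely generated subgroup of $\Gamma\cap U(K[t])$.*

*Proof.* Let $Q^\circ$ be the interior of $Q$, and let $Q_i$ be the face $\alpha_i=0$. Let $Y$, $Y^\circ$ and $Y_i$ be the unions of the $U(K[t])$-translates of $Q$, $Q^\circ$ and $Q_i$ respectively. These sets are $B(K[t])$-invariant, and $\partial Y:=Y\setminus Y^\circ=\bigcup_iY_i$.

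Suppose that $\gamma v\in Y^\circ$ with $\gamma\in G(K[t])$ and $v\in Q$. Soulé's theorem gives $v\in Q^\circ$ and $\gamma\in B(K[t])$. It follows that the translates $\gamma Y^\circ$, for $\gamma\in\Gamma/\Gamma_B$, are disjoint, and that $X'=X\setminus\Gamma Y^\circ$ is a subcomplex. The chain complex of $(X,X')$ is therefore induced from that of $(Y,\partial Y)$. By Shapiro's lemma, restriction gives an isomorphism in rational equivariant cohomology:
$$H^*_\Gamma(X,X')\cong H^*_{\Gamma_B}(Y,\partial Y).\tag{5}$$

If $u\in U(K[t])$ fixes a point of $Q_i$, the description of stabilizers gives $p_i(u)=0$. So $F_i(uv)=p_i(u)$, for $v\in Q_i$, is a well-defined locally constant function on $Y_i$. It satisfies $F_i(bv)=p_i(b)+F_i(v)$ for all $b\in\Gamma_B$ and $v\in Y_i$.

Hence every class $\xi\circ p_i$ vanishes in $H^1_{\Gamma_B}(Y_i)$, and so it lifts to $H^1_{\Gamma_B}(Y,Y_i)$. Since $q\ge r$, every index $i$ occurs in $c$. The image of $c$ in $H^q_{\Gamma_B}(Y)$ therefore lifts to $H^q_{\Gamma_B}(Y,\partial Y)$.

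By (5), we obtain a class $\tilde c\in H^q_\Gamma(X)=H^q(\Gamma;\mathbb Q)$ with the same image as $c$ in $H^q_{\Gamma_B}(Y)$. A finitely generated subgroup of $U(K[t])$ fixes any point $v\in Q$ with all $\alpha_i(v)$ large. Restricting to such a point proves the lemma. ∎

### The cycles

Let $e=\sum_ie_{\alpha_i}$ and $V=tR[t]$. Choose a nonzero $a\in R$ such that every matrix $a^j(geg^{-1})^j/j!$ has entries in $R[t]$. This is possible because $e$ is nilpotent. Then
$$\theta(f)=\exp(afe)$$
defines a homomorphism $\theta:V\to\Gamma\cap U(K[t])$, and $p_i(\theta(f))=af$ for every $i$.

Let $q\ge r$, and let $z\in H_q(V;\mathbb Q)=\bigwedge^q(V\otimes\mathbb Q)$ be nonzero. Choose $\zeta_1,\dots,\zeta_q\in\operatorname{Hom}(V,\mathbb Q)$ whose cup product is nonzero on $z$. The map $f\mapsto af$ embeds $V$ in $K[t]/K$, so there are $\xi_j\in\operatorname{Hom}(K[t]/K,\mathbb Q)$ with $\xi_j(af)=\zeta_j(f)$.

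The class $z$ comes from a finitely generated subgroup of $V$. Lemma 7.1 therefore gives
$$\langle\tilde c,\theta_*z\rangle=\langle\zeta_1\cup\dots\cup\zeta_q,\,z\rangle\ne0 .$$
So $f\mapsto g\,\theta(f)\,g^{-1}$ is the required homomorphism. ∎

## 8. Proof of Theorem 4

Let $\Gamma=SL_2(\mathbb Z[t])$ act on the Bass–Serre tree of Nagao's decomposition [Se, II.1.6]
$$SL_2(\mathbb Q[t])=SL_2(\mathbb Q)*_{B(\mathbb Q)}B(\mathbb Q[t]).$$
Let $v$ be the vertex fixed by $B(\mathbb Q[t])$, so that $\Gamma_v=B(\mathbb Z[t])$. An edge at $v$ has stabilizer $B(\mathbb Z[t])\cap uB(\mathbb Q)u^{-1}$ in $\Gamma$, for some $u\in U(\mathbb Q[t])$. Since $u$ centralizes $B(\mathbb Z[t])=\pm U(\mathbb Z[t])$, this stabilizer is always $B(\mathbb Z)$.

Present $\Gamma$ as the fundamental group of the quotient graph of groups [Se, I.5]. Choose the lift of a maximal tree so that it contains the base edge. Then $\Gamma_v$ and $SL_2(\mathbb Z)$ are vertex groups.

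Define a map to $E_2(\mathbb Z[t])$ as follows. On $\Gamma_v$ take the inclusion. On every other vertex group, and on every stable letter, take evaluation at $t=0$, which lands in $SL_2(\mathbb Z)=E_2(\mathbb Z)$.

The edge groups at $v$ consist of constant matrices. So this assignment agrees with evaluation on every element that occurs in an edge relation, and hence it defines a homomorphism $\Gamma\to E_2(\mathbb Z[t])$. This homomorphism is the identity on $SL_2(\mathbb Z)$ and on $B(\mathbb Z[t])$. These two groups generate $E_2(\mathbb Z[t])$, so it is a retraction.

Finally, $E_2(\mathbb Z[t])=SL_2(\mathbb Z)*_{B(\mathbb Z)}\big(B(\mathbb Z)\times t\mathbb Z[t]\big)$ retracts onto $t\mathbb Z[t]$. Hence Knudson's classes $t^{l_1}\wedge\dots\wedge t^{l_q}$, for $1\le l_1<\dots<l_q$, form a basis of a free direct summand of $H_q(SL_2(\mathbb Z[t]))$. ∎

## References

* [BMW] K.-U. Bux, A. Mohammadi, K. Wortman, *$SL_n(\mathbb Z[t])$ is not $FP_{n-1}$*, arXiv:0801.1332.
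* [Br] K. S. Brown, *Cohomology of Groups*, Springer, 1982.
* [CK] M. Cesa, B. Kelly, *$H^2(SL_3(\mathbb Z[t]);\mathbb Q)$ is infinite dimensional*, arXiv:1506.03017.
* [Go] M. Goroff, *An infinite dimensional virtual cohomology group of $SL_3(\mathbb Z[t])$*, arXiv:2107.13626.
* [Gr] D. Grayson, *Finite generation of K-groups of a curve over a finite field (after Daniel Quillen)*, in Lecture Notes in Math. 966, Springer, 1982.
* [H] K. Hutchinson, *The third homology of $SL_2$ of local rings*, arXiv:1309.5010.
* [K1] K. Knudson, *The homology of special linear groups over polynomial rings*, Ann. Sci. École Norm. Sup. 30 (1997), 385–416.
* [K2] K. Knudson, *Amalgamated free products, unstable homotopy invariance, and the homology of $SL_2(\mathbb Z[t])$*, arXiv:math/9803139.
* [KM] S. Krstić, J. McCool, *Free quotients of $SL_2(R[x])$*, Proc. Amer. Math. Soc. 125 (1997), 1585–1588.
* [NS] Yu. Nesterenko, A. Suslin, *Homology of the full linear group over a local ring, and Milnor's K-theory*, Math. USSR-Izv. 34 (1990), 121–145.
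* [Se] J.-P. Serre, *Trees*, Springer, 1980.
* [So] C. Soulé, *Chevalley groups over polynomial rings*, in Homological Group Theory, LMS Lecture Note Series 36, 1979, 359–367.
* [St] A. Stavrova, *Chevalley groups of polynomial rings over Dedekind domains*, arXiv:1812.04326.
* [Sw] R. Swan, *The nontriviality of the restriction map in the cohomology of groups*, Proc. Amer. Math. Soc. 11 (1960), 885–887.
* [W1] M. Wendt, *On homotopy invariance for homology of rank two groups*, J. Pure Appl. Algebra 216 (2012), 2291–2301.
* [W2] M. Wendt, *On homology of linear groups over $k[t]$*, arXiv:1011.5110.
* [Wo] K. Wortman, *An infinitely generated virtual cohomology group for noncocompact arithmetic groups over function fields*, arXiv:1312.6735.
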